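\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\tr}{{\rm tr}}
\newcommand{\vrad}{{\rm vrad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Weakly-entangled states can be nearly as robust as a maximally entangled pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multipartite state can be entangled although it is separable across every bi-partition. Or\'us and Tarrach showed that such states have non-zero measure and survive infinitesimal noise. We prove that for three $d$-level systems their largest robustness against arbitrary noise is of exact order $d$, the order of a maximally entangled pair. The same holds, for any fixed number of parties, for states that are separable across every partition except the finest one. We also find the order of the volume radius of these sets, which shows that for large $d$ almost all their members are entangled. For $n$ qubits we construct completely bi-separable states whose robustness against separable noise is at least $(5/2)^{n/2-o(n)}$.
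\end{abstract}

\maketitle

Entanglement is the resource behind much of quantum information processing, and in the laboratory it always comes mixed with noise. Any kind of entanglement therefore raises two quantitative questions: how many states have it, and how much noise it can withstand.

Following Werner \cite{werner}, a state of $n$ parties is \emph{fully separable} if it is a mixture of product states, and \emph{entangled} otherwise. Vidal and Tarrach \cite{vt} defined the \emph{robustness} $R(\rho)$ as the least $s\ge0$ such that $(\rho+s\tau)/(1+s)$ is fully separable for some fully separable noise $\tau$. Allowing $\tau$ to be any state gives the \emph{generalized robustness} $R_g(\rho)\le R(\rho)$ \cite{steiner}. Both equal $d-1$ for a maximally entangled pair of $d$-level systems.

Among the bound entangled states \cite{horodecki}, some are entangled and yet \emph{completely bi-separable}, that is, separable across every bi-partition \cite{bennett,acin}. Or\'us and Tarrach \cite{ot} proved that these states form a set of non-zero measure and stay entangled under infinitesimal noise. Bandyopadhyay \emph{et al.} \cite{bgr} then gave explicit balls of entangled states with positive partial transposition (PPT). For three qubits, Ohst \emph{et al.} \cite{ohst} found numerically a completely bi-separable state that stays entangled in white noise down to visibility $0.57$. The white-noise thresholds of the three-qubit states built from Unextendible Product Bases were obtained recently \cite{qz}.

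We know of no sharp estimate for these states in large systems. Tensor powers of a fixed example, treated as in Refs.~\cite{beigi,piani}, give a robustness $d^{\,c}$ with some small $c>0$. In the related problem of bipartite PPT states, Badzi\k{a}g \emph{et al.} \cite{badziag} reached the order $\sqrt d$ by comparing mean widths. Aubrun and Szarek \cite{as} estimated the volume of the fully separable states, and Lancien \emph{et al.} \cite{lancien} bounded that of the bi-separable ones from above.

In this paper we show that the largest robustness of a completely bi-separable state of three parties is of order $d$. This is the case $n=3$ of our main result, Theorem 2, which applies for every $n$ to states that any two of the parties can prepare. Before it we determine the order of the relevant volumes (Theorem 1), and after it we treat many qubits (Theorem 3).

We consider $n\ge3$ parties of dimension $d\ge2$ and put $D=d^n$. Given a partition $\pi$ of the parties, a \emph{$\pi$-product vector} is a tensor product of unit vectors, one for each block. The mixtures of such vectors form the set $\cS_\pi$. For a family $\cF$ of partitions let $\cS_\cF=\bigcap_{\pi\in\cF}\cS_\pi$. Three cases matter most:
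\begin{equation}
\cS\subseteq\cW\subseteq\cB .
\end{equation}
Here $\cS$ is the fully separable set, $\cB$ is the completely bi-separable set, and $\cW$ consists of the states that are separable across \emph{every partition except the finest}. To be in $\cW$ it suffices to be separable across every \emph{pair partition}, made of one pair and $n-2$ single parties. For $n=3$ we have $\cW=\cB$.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert-Schmidt and trace norms. For hermitian $X$, let $h_\pi(X)$ be the maximum of $|\bra\phi X\ket\phi|$ over $\pi$-product vectors, and write $h(X)$ when $\pi$ is the finest partition. The definitions of $R_g$ and $R$ give
\begin{align}
\tr(X\rho)&\le(1+R_g(\rho))\,h(X)\quad\text{if }X\ge0, \label{wg}\\
\tr(X\rho)&\le(1+2R(\rho))\,h(X). \label{ws}
\end{align}

On a block of dimension $q$ define the self-adjoint map $\Theta(X)=(q+1)X-(\tr X)I$. For any unit vector $a$,
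\begin{equation}
\Theta(I)=I,\qquad \|\Theta(\proj a)\|_2^2=q^2+q-1 . \label{theta}
\end{equation}
Let $\Theta_\pi$ act as the identity on one largest block of $\pi$ and as $\Theta$ on each of the others.

We first collect two tools. The first is a variant of the expansion used by Braunstein \emph{et al.} and Rungta \emph{et al.} \cite{braunstein,rungta}. The second is the usual net argument, as in Ref.~\cite{as}.

\smallskip

{\bf Lemma 1:} (a) if $X$ is hermitian and traceless, and $\bra\phi\Theta_\pi(X)\ket\phi\ge-1$ for all $\pi$-product vectors, then $(I+X)/D\in\cS_\pi$.

(b) If $\pi$ has at most $k$ blocks, of dimensions $D_b$, there is a set $\cN_\pi$ of $\pi$-product vectors with $\ln|\cN_\pi|\le2\ln(9k)\sum_bD_b$ such that $h_\pi(X)\le2\max_{\phi\in\cN_\pi}|\bra\phi X\ket\phi|$ for all hermitian $X$.

\smallskip

{\bf Proof:} (a) for the uniform measure on unit vectors of $\mathbb C^q$,
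\[
\int da\,\proj a\,\bra aY\ket a=\frac{Y+(\tr Y)I}{q(q+1)},
\]
and hence $Y=q\int da\,\proj a\,\bra a\Theta(Y)\ket a$. Apply this on every block except the chosen largest one, whose dimension we call $D_*$. With $a$ running over product vectors of the other blocks,
\[
\frac{I+X}{D}=\frac1{D_*}\int da\,\proj a\otimes\bra a\big(I+\Theta_\pi(X)\big)\ket a .
\]
By hypothesis the last factor is a positive operator on the largest block.

(b) The unit sphere of each block has a $1/(4k)$-net with at most $(1+8k)^{2D_b}$ points. Let $\cN_\pi$ consist of their tensor products. If $\|u-v\|\le1/(4k)$, then $\proj u-\proj v=\lambda(\proj e-\proj f)$ with unit vectors $e,f$ and $0\le\lambda\le1/(4k)$. Replacing one factor of $\phi$ by a nearest net point thus changes $\bra\phi X\ket\phi$ by at most $h_\pi(X)/(2k)$. Replacing all factors changes it by at most $h_\pi(X)/2$. $\Box$

\smallskip

The set of states has dimension $N=D^2-1$. The \emph{volume radius} $\vrad$ of a subset is the radius of the $N$-dimensional Hilbert-Schmidt ball with the same volume. Our first theorem determines its order.

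\smallskip

{\bf Theorem 1:} let $\cF$ be any non-empty family of partitions with at most $k$ blocks each. Let $m$ be the minimum, over $\pi\in\cF$, of the number of parties in the largest block of $\pi$. Then
\begin{equation}
c_k\,d^{\,m/2-n}\le\vrad(\cS_\cF)\le10\sqrt{k\ln(9k)}\;d^{\,m/2-n},
\end{equation}
where $c_k>0$ depends only on $k$.

\smallskip

{\bf Proof:} let $G$ be a standard Gaussian vector in the space of traceless hermitian matrices. For hermitian $Z$, the variable $\tr(GZ)$ is a centered Gaussian of variance at most $\|Z\|_2^2$.

For the upper bound, choose $\pi\in\cF$ whose largest block has $m$ parties. Urysohn's inequality (see Ref.~\cite{as}) gives $\vrad(\cS_\pi)\le\E\,h_\pi(G)/\E\|G\|_2$, and $\E\|G\|_2\ge\sqrt{N-1}\ge D/2$. Lemma 1(b) and the standard bound on a maximum of Gaussians give
\[
\E\,h_\pi(G)\le2\sqrt{2\ln(2|\cN_\pi|)}\le2\sqrt{6k\,d^m\ln(9k)} .
\]
Since $\cS_\cF\subseteq\cS_\pi$ and $4\sqrt6<10$, the upper bound follows.

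For the lower bound, take any $\pi\in\cF$ and let $D_*\ge d^m$ be the dimension of its largest block. By Eq.~(\ref{theta}), for a $\pi$-product vector $\phi$ the variable $\bra\phi\Theta_\pi(G)\ket\phi$ has variance at most $\sigma^2=(5/4)^k(D/D_*)^2$. Its modulus exceeds $\sigma\sqrt{2x}$ with probability at most $2e^{-x}$. Take $x=3kD_*\ln(9k)$ and a union bound over $\cN_\pi$. Except with probability $2(9k)^{-kD_*}$,
\[
h_\pi(\Theta_\pi(G))\le\kappa D\,d^{-m/2},\quad
\kappa=2\left(\tfrac54\right)^{k/2}\sqrt{6k\ln(9k)} .
\]
We have $kD_*\ge n$ and $|\cF|\le k^n$. The bound therefore holds for all $\pi\in\cF$ at once with probability at least $1-2\cdot9^{-n}>1/2$.

Put $\epsilon=d^{m/2}/(\kappa D)$. By Lemma 1(a), the set $\mathcal K$ of traceless $X$ with $(I+\epsilon X)/D\in\cS_\cF$ has Gaussian measure at least $1/2$, so its volume is at least $(2\pi)^{N/2}/2$. The unit ball has volume at most $(2\pi e/N)^{N/2}$. Hence $\vrad(\mathcal K)\ge2^{-1/N}\sqrt{N/e}\ge D/2$, and $\vrad(\cS_\cF)\ge\epsilon/2$. $\Box$

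\smallskip

The case $m=1$, which is the set $\cS$, is due to Aubrun and Szarek \cite{as}. For $\cW$ we have $m=2$, and for $\cB$ we have $k=2$ and $m=\lceil n/2\rceil$. At fixed $n$, the fully separable fraction of $\cW$ thus lies between $(c/\sqrt d)^N$ and $(C/\sqrt d)^N$, with $c,C>0$ depending on $n$. For qubits, the fully separable fraction of $\cB$ is at most $(C\sqrt{n\ln n}\,2^{-n/4})^{N}$ with an absolute constant $C$. In both limits almost every member of the class is entangled.

Comparing $\cW$ with $\cS$ in this way, as Ref.~\cite{badziag} does for PPT states, reveals only a factor $\sqrt d$. The optimal robustness is larger, and we reach it by using that the condition in Lemma 1(a) is one-sided. A positive matrix of low rank meets a lower bound however large its eigenvalues are. We take such a matrix at random, since random subspaces are far from all product vectors \cite{hlw}. We then remove its lower-order correlations, so that all the maps $\Theta_\pi$ of pair partitions act on it in the same way.

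\smallskip

{\bf Theorem 2:} for all $n\ge3$ and $d\ge2$,
\begin{equation}
\frac{d}{250\,n\ln(9n)}-1\le\max_{\rho\in\cW}R_g(\rho)\le\max_{\rho\in\cW}R(\rho)\le d-1 .
\end{equation}
In particular, the largest robustness of a completely bi-separable state of three parties is of order $d$, both for separable and for arbitrary noise.

\smallskip

{\bf Proof:} a state of $\cW$ is a mixture of pure states in which only parties 1 and 2 are entangled. By Ref.~\cite{vt}, a pure state of two parties with Schmidt probabilities $p_i$ has $R=(\sum_i\sqrt{p_i})^2-1\le d-1$, and $R$ is convex. This proves the upper bound.

Put $\ell=\ln(9n)$. The lower bound is trivial unless $d>250n\ell$. We assume this, so that $d>800n$. Let
\[
r=\lceil6nd\ell\rceil,\qquad M=\sum_{j=1}^r\proj{g_j},
\]
where the vectors $g_j\in\mathbb C^D$ have independent standard complex Gaussian entries. Then $M\ge0$ and $\E M=rI$.

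Let $E_i(X)=(I_i/d)\otimes\tr_iX$. These maps are commuting orthogonal projections on the hermitian matrices. Hence $\Pi=\prod_{i=1}^n(1-E_i)$ is the orthogonal projection onto the matrices with $\tr_iX=0$ for all $i$, a space of dimension $(d^2-1)^n$. We define
\[
V=\Pi(M)=\Pi(M-rI).
\]
We claim that with positive probability all of the following hold:
\begin{align}
&h(M)\le4r, \label{e1}\\
&\bra\phi V\ket\phi\ge-5r, \label{e2}\\
&\|V\|_2^2\ge\tfrac12\,r\,(d^2-1)^n, \label{e3}
\end{align}
where (\ref{e2}) is for all pair partitions $\pi$ and all $\pi$-product vectors $\phi$.

If $Z$ is hermitian with eigenvalues $z_i$, then $\xi_Z=\tr[(M-rI)Z]$ is distributed as $\sum_iz_i(\gamma_i-r)$, with independent Gamma variables $\gamma_i$ of shape $r$ and scale 1. For $|\lambda|\,\|Z\|<1$,
\begin{align*}
\ln\E\,e^{\lambda\xi_Z}&=-r\sum_i\big[\lambda z_i+\ln(1-\lambda z_i)\big]\\
&\le\frac{r\lambda^2\|Z\|_2^2}{2(1-|\lambda|\,\|Z\|)} .
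\end{align*}
Bernstein's bound for sub-gamma variables (Sec.~2.4 of Ref.~\cite{blm}) then gives
\begin{equation}
\Pr\big[\,|\xi_Z|>\sqrt{2rx}\,\|Z\|_2+x\|Z\|\,\big]\le2e^{-x}. \label{bern}
\end{equation}

For (\ref{e1}), use the net of the finest partition, which has at most $e^{2nd\ell}$ points. Apply (\ref{bern}) to $Z=\proj\phi$ with $x=3nd\ell\le r/2$. Except with probability $2e^{-nd\ell}$, we get $|\xi_Z|\le3r/2$ on the whole net. Then $h(M-rI)\le3r$, which implies (\ref{e1}).

For (\ref{e2}), write
\[
V=M-rI-Y,\qquad Y=(1-\Pi)(M-rI).
\]
For any unit vector $\phi$ we have $\bra\phi Y\ket\phi=\xi_Z$ with $Z=(1-\Pi)(\proj\phi)$. Commuting projections satisfy $1-\Pi\le\sum_iE_i$, so
\[
\|Z\|_2^2\le\sum_i\|E_i(\proj\phi)\|_2^2\le n/d .
\]
A product of $j$ different maps $E_i$ sends $\proj\phi$ to a matrix of operator norm at most $d^{-j}$. Expanding $\Pi$ therefore gives
\[
\|Z\|\le(1+1/d)^n-1\le2n/d .
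\]
With $x=3d^2\ell$, the threshold in (\ref{bern}) is at most $\sqrt{6nd\ell\,r}+6nd\ell\le2r$. There are fewer than $n^2/2$ pair partitions, and each has $\ln|\cN_\pi|\le2\ell(d^2+nd)\le2.01\,d^2\ell$. So, except with probability $n^2e^{-0.99d^2\ell}$, we have $h_\pi(Y)\le4r$ for all of them. Since $M\ge0$, this implies (\ref{e2}).

For (\ref{e3}), write $\|V\|_2^2=\sum_Z\xi_Z^2$, where $Z$ runs over an orthonormal basis of the range of $\Pi$. Each term has $\E\xi_Z^2=r$ and $\E\xi_Z^4=3r^2+6r\sum_iz_i^4\le4r^2$. Thus $\E\|V\|_2^2=r(d^2-1)^n$, and $\E\|V\|_2^4\le4(\E\|V\|_2^2)^2$ by the Cauchy-Schwarz inequality. By the Paley-Zygmund inequality, (\ref{e3}) has probability at least $1/16$. The two failure probabilities above are each below $1/100$, so the claim is proven.

Fix an $M$ that satisfies (\ref{e1})--(\ref{e3}), and set
\begin{equation}
\rho=\frac1D\left(I+\frac{V}{5r\,(d+1)^{n-2}}\right). \label{state}
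\end{equation}
All partial traces $\tr_iV$ vanish, so $\Theta_\pi(V)=(d+1)^{n-2}V$ for every pair partition. By (\ref{e2}) and Lemma 1(a), $\rho$ is a state and belongs to $\cW$. Since $\tr(MV)=\|V\|_2^2$, Eq.~(\ref{e3}) gives
\begin{align*}
\tr(M\rho)&\ge\frac{(d^2-1)^n}{10\,d^n(d+1)^{n-2}}\\
&=\frac{(d+1)^2}{10}\Big(1-\frac1d\Big)^n\ge0.099\,d^2 .
\end{align*}
On the other hand, $h(M)\le4r\le24.04\,nd\ell$. By Eq.~(\ref{wg}), $1+R_g(\rho)\ge d/(250n\ell)$. $\Box$

\smallskip

The infinitesimal noise weight of Ref.~\cite{ot} can thus be replaced, for suitable states, by a weight proportional to $d$, and no state of $\cW$ allows more. If the noise is separable, the noisy state also remains in $\cW$. For three parties of unequal dimensions the answer is of the order of the smallest dimension: embed (\ref{state}) for the lower bound, and use a pair containing the smallest party for the upper bound.

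Such states are also plentiful. Because $M\ge0$, every state $(\rho+\tau)/2$ with $\tau\in\cW$ has $1+R_g\ge d/(500n\ell)$. These states form a set with half the volume radius of $\cW$. By Theorem 1, its volume is at least $(c\sqrt d)^N$ times that of all fully separable states, with $c>0$ depending only on $n$.

Theorem 2 also fixes the cost of preparing (\ref{state}) exactly by local operations and classical communication. By teleportation, $\lceil\log_2d\rceil$ Bell pairs shared by any two chosen parties suffice. Conversely, a Bell pair is bounded above by twice a separable state. Any state prepared from $b$ Bell pairs, however they are distributed, therefore has $1+R_g\le2^b$. So (\ref{state}) requires $b\ge\log_2d-\log_2(250n\ell)$.

Robustness against admixed noise does not imply a large trace distance from $\cS$. In fact the state (\ref{state}) satisfies $\|\rho-I/D\|_1\le2^nd^{2-n}$. The two properties can nevertheless be combined, by the tensor-power idea of Refs.~\cite{beigi,piani}.

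\smallskip

{\bf Corollary:} for every $n\ge3$ and $\delta>0$ there is $c>0$ such that, for all large $d$, some $\rho'\in\cW$ has $R_g(\rho')\ge cd$ and $\frac12\|\rho'-\sigma\|_1\ge1-\delta$ for all $\sigma\in\cS$.

\smallskip

{\bf Proof:} Theorem 2 gives an entangled $\omega\in\cW$ in some local dimension $d_0$. Choose a hermitian $Y$ with $\tr(Y\omega)=1$ and $\tr(Y\sigma)\le0$ on $\cS$. Expand $Y=\sum_xy_xF_x$, where $\{F_x\}$ is a finite product of informationally complete local measurements. Measure $t$ copies one after another, and accept if the average of the values $y_x$ exceeds $1/2$.

On $\omega^{\otimes t}$ these values are independent with mean 1. On a state that is fully separable among the $n$ parties, conditioning on earlier outcomes leaves the next copy fully separable, so every conditional mean is at most 0. By the Azuma-Hoeffding inequality, both error probabilities are below $\delta/2$ for some $t=t(n,\delta)$. So $\omega^{\otimes t}$ is at trace distance at least $1-\delta$ from $\cS$.

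Take $\rho'=\omega^{\otimes t}\otimes\rho$, with $\rho$ from Theorem 2 in local dimension $\lfloor d/d_0^t\rfloor$, and embed it in local dimension $d$. This state lies in $\cW$. Either factor can be recovered from it by local channels, which increase neither $R_g$ nor the distance from $\cS$. $\Box$

\smallskip

We now turn to $n$ qubits under separable noise, the original setting of Ref.~\cite{ot}. Here we use Clifford unitaries, those which map Pauli operators to Pauli operators under conjugation. The next lemma rests on the classical fact that two alternating forms have a common isotropic subspace of half the dimension \cite{scharlau}. We include the short argument.

\smallskip

{\bf Lemma 2:} let $U$ be a Clifford unitary and $A$ a subset of the qubits, and suppose that the partial transpose satisfies $\|U^{T_A}\|^2\le K$. Then $(2+2K)I+U+U^\dagger$ is separable between $A$ and the remaining qubits.

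\smallskip

{\bf Proof:} the Pauli operators on $A$, up to phases, form a binary vector space with a symplectic form $[u,v]$ that records commutation. Let $Tv$ be the factor on $A$ of $U(v\otimes I)U^\dagger$. The map $T$ is linear. Define $J$ by $[Ju,v]=[Tu,Tv]$, so that $[Ju,v]=[u,Jv]$. Then $[J^iv,J^jv]=0$ for all $i,j\ge0$, because it has the form $[w,w]$ or $[Tw,Tw]$.

Let $L$ be maximal among the isotropic $J$-invariant subspaces. Its complement $L^\perp$ is also invariant. If there were a $v\in L^\perp\setminus L$, we could enlarge $L$ by all the vectors $J^iv$. Hence $L=L^\perp$, so $L$ is a maximal commuting set. The set $TL$ also commutes, since $[Tu,Tv]=[Ju,v]=0$ on $L$. Extend it to a maximal commuting set $L'$.

Let $\{\ket a\}$ and $\{\ket b\}$ be the joint eigenbases of $L$ and $L'$, and write $U=\sum_{a,b}\ket b\bra a\otimes U_{ba}$. By construction the projectors $U(\proj a\otimes I)U^\dagger$ and $\proj b\otimes I$ commute. Their product $\proj b\otimes U_{ba}U_{ba}^\dagger$ is then a projector. So each $U_{ba}$ is a partial isometry, $U_{ba}=\sum_j\ket{\beta_j}\bra{\alpha_j}$, with orthonormal families that depend on $a$ and $b$.

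Consider the product vectors
\[
\ket\chi=(\ket b+e^{i\theta}\ket a)\otimes(\ket{\beta_j}+e^{-i\theta}\ket{\alpha_j}).
\]
Average $\proj\chi$ over $\theta$ and sum over $a,b,j$. Since $\sum_bU_{ba}^\dagger U_{ba}=\sum_aU_{ba}U_{ba}^\dagger=I$, the result is the separable operator
\[
U+U^\dagger+2I+\sum_a\proj a\otimes C_a+\sum_b\proj b\otimes C'_b,
\]
where $C_a=\sum_bU_{ba}U_{ba}^\dagger$ and $C'_b=\sum_aU_{ba}^\dagger U_{ba}$.

With bars denoting complex conjugation, $U^{T_A}=\sum_{a,b}\ket{\bar a}\bra{\bar b}\otimes U_{ba}$. So $C_a$ and $C'_b$ are diagonal blocks of $U^{T_A}(U^{T_A})^\dagger$ and $(U^{T_A})^\dagger U^{T_A}$ respectively, and both are at most $KI$. Adding the separable operators $\proj a\otimes(KI-C_a)$ and $\proj b\otimes(KI-C'_b)$, for all $a$ and $b$, completes the proof. $\Box$

\smallskip

A single random Clifford unitary has small partial transposes across all bi-partitions at once, which leads to our last theorem.

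\smallskip

{\bf Theorem 3:} there is a constant $C$ such that, for all large $n$, some completely bi-separable state of $n$ qubits has
\begin{equation}
R(\rho)\ge(5/2)^{n/2}\,2^{-C\sqrt{n\ln n}} .
\end{equation}

\smallskip

The moment estimate in the proof uses the known link between stabilizer moments and self-dual codes \cite{gnw}. Moments and nets were applied to the entanglement of random graph states by Ghosh \emph{et al.} \cite{ghh}.

\smallskip

{\bf Proof:} for $z=(x,y)\in\mathbb F_2^n\times\mathbb F_2^n$ let $Q(z)=\sum_{i\le j}q_{ij}z_iz_j$, with independent uniform bits $q_{ij}$. Define the real matrix
\[
U_{xy}=D^{-1/2}(-1)^{Q(x,y)} .
\]
Write $Q=x\cdot By+Q_1(x)+Q_2(y)$. Up to the diagonal Clifford factors $(-1)^{Q_1}$ and $(-1)^{Q_2}$, the matrix $U$ is the map $\ket y\mapsto\ket{By}$ followed by Hadamard gates. Hence $\|U\|^2=|\ker B|$, and $U$ is a Clifford unitary when $B$ is invertible. This happens with probability greater than $1/4$.

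The space $\mathbb F_2^n$ has at most $4\cdot2^{j(n-j)}$ subspaces of dimension $j$, so $\Pr[\dim\ker B\ge j]\le4\cdot2^{-j^2}$. Partial transposition only permutes the variables of $Q$, so each $U^{T_A}$ has the same distribution as $U$. Except with probability $4\cdot2^{-n}$, therefore,
\begin{equation}
\|U^{T_A}\|^2\le K:=2^{\sqrt{2n}}\quad\text{for all }A. \label{g1}
\end{equation}

Next we show that, for every matrix $Z$ and integer $t\ge1$,
\begin{equation}
\E\,|\tr(UZ)|^{2t}\le2^{2t^2}\big(\|Z\|_2^2/D\big)^t . \label{mom}
\end{equation}
Write $\tr(UZ)=D^{-1/2}\sum_zc_z(-1)^{Q(z)}$, where $\sum_z|c_z|^2=\|Z\|_2^2$, and expand the power. A tuple $(z^1,\dots,z^{2t})$ survives the average only if $\sum_lz_i^lz_j^l=0$ for all $i\le j$. The $2n$ words $(z_i^1,\dots,z_i^{2t})$ then span a self-orthogonal binary code of length $2t$, which lies in a self-dual code. There are at most $2^{2t^2}$ self-dual codes, since each has a $t\times2t$ generator matrix.

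After reordering the positions, a self-dual code has a generator matrix $(I\,|\,F)$ with $FF^T=I$. The tuples whose words lie in this code are thus in bijection with their first $t$ members, and also with their last $t$ members. By the Cauchy-Schwarz inequality, the sum of $\prod_l|c_{z^l}|$ over these tuples is at most $\|Z\|_2^{2t}$. This proves (\ref{mom}).

Let $X=U+U^\dagger$, and take as witness $W=\Theta^{\otimes n}(X)$. For a product vector $\phi$ we have $|\bra\phi W\ket\phi|\le2|\tr(UZ)|$ with $Z=\Theta^{\otimes n}(\proj\phi)$, and $\|Z\|_2^2=5^n$ by Eq.~(\ref{theta}). By (\ref{mom}) and Markov's inequality, $|\tr(UZ)|$ exceeds $4^t(5/2)^{n/2}$ with probability at most $2^{-2t^2}$. The net of Lemma 1(b) has at most $(9n)^{4n}$ points. With $t=\lceil\sqrt{3n\log_2(9n)}\rceil$ we obtain, except with probability $2^{-n}$,
\begin{equation}
h(W)\le4^{t+1}(5/2)^{n/2}. \label{g2}
\end{equation}

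It remains to make $\eta=\tr(WX)/D$ large. The map $\Theta^{\otimes n}$ multiplies a Pauli operator $P$ of weight $|P|$ by $3^{|P|}$. Since $X=U+U^T$,
\[
\eta=\frac4{D^2}\sum_{P=P^T}3^{|P|}\,[\tr(UP)]^2\ge0 .
\]
Averaging over the linear coefficients $q_{ii}$ gives $\E\{[\tr(UP)]^2\,|\,B\}=1$. Also $\sum_{P=P^T}3^{|P|}=(10^n+4^n)/2$. So $\mu=\E(\eta\,|\,B)$ does not depend on $B$, and $\mu\ge2(5/2)^n$. Equation (\ref{mom}) with $t=2$ and the Cauchy-Schwarz inequality give $\E\eta^2\le2^8\mu^2$.

Let $\Omega$ be the event that $B$ is invertible and that (\ref{g1}) and (\ref{g2}) hold. For $n\ge17$,
\[
\E(\eta\,1_\Omega)\ge\mu/4-16\mu\sqrt{5\cdot2^{-n}}\ge\mu/8 .
\]
We can therefore fix a $U$ in $\Omega$ with $\eta\ge(5/2)^n/4$. By Lemma 2, the state
\[
\rho=\frac{(2+2K)I+X}{(2+2K)D+\tr X}
\]
is completely bi-separable. Its denominator lies between $2KD$ and $(4+2K)D$, and $|\tr W|\le D\,h(W)$. Hence $\tr(W\rho)\ge\eta/(4+2K)-2h(W)$. Equations (\ref{ws}) and (\ref{g2}) now give
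\[
3+2R(\rho)\ge\frac{(5/2)^{n/2}}{4^{t+2}(4+2K)},
\]
and the denominator is $2^{O(\sqrt{n\ln n})}$. $\Box$

\smallskip

The growth rate in Theorem 3 is $\sqrt{5/2}\approx1.58$ per qubit. For comparison, the ball of Gurvits and Barnum \cite{gb} lies in $\cB$, and together with the inradius bound of Ref.~\cite{as} it yields the rate $\sqrt{3/2}\approx1.22$. No product of three-qubit examples can exceed $3^{1/3}\approx1.44$, because $1+2R$ is submultiplicative and is at most 3 for each factor.

In summary, separability across every partition but the finest is compatible with a robustness of order $d$. At a fixed number of parties this order is optimal, and it is attained on a set that for large $d$ is much larger than the fully separable one. Our constructions are probabilistic and the constants are not optimized, so Theorem 2 is informative only in large dimension. We do not know whether its factor $n\ln(9n)$ is necessary, or whether the rate in Theorem 3 is optimal. It is also open whether the relative entropy of entanglement of a completely bi-separable state of three parties can be as large as $(1-o(1))\log d$, as $\log(1+R_g)$ can.

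\begin{thebibliography}{99}

\bibitem{werner} R. F. Werner, Phys. Rev. A {\bf 40}, 4277 (1989).

\bibitem{vt} G. Vidal and R. Tarrach, Phys. Rev. A {\bf 59}, 141 (1999).

\bibitem{steiner} M. Steiner, Phys. Rev. A {\bf 67}, 054305 (2003).

\bibitem{horodecki} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. {\bf 80}, 5239 (1998).

\bibitem{bennett} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, Phys. Rev. Lett. {\bf 82}, 5385 (1999).

\bibitem{acin} A. Ac\'{\i}n, D. Bru\ss, M. Lewenstein and A. Sanpera, Phys. Rev. Lett. {\bf 87}, 040401 (2001).

\bibitem{ot} R. Or\'us and R. Tarrach, \emph{Weakly-entangled states are dense and robust}, arXiv:quant-ph/0404100.

\bibitem{bgr} S. Bandyopadhyay, S. Ghosh and V. Roychowdhury, \emph{Robustness of entangled states that are positive under partial transposition}, arXiv:0709.0027.

\bibitem{ohst} T.-A. Ohst, X.-D. Yu, O. G\"uhne and H. C. Nguyen, SciPost Phys. {\bf 16}, 063 (2024).

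\bibitem{qz} L. Qian and T. Zhang, \emph{Bound entanglement as a trigonometric moment problem}, arXiv:2611.24473.

\bibitem{beigi} S. Beigi and P. W. Shor, J. Math. Phys. {\bf 51}, 042202 (2010).

\bibitem{piani} M. Piani, Phys. Rev. Lett. {\bf 103}, 160504 (2009).

\bibitem{badziag} P. Badzi\k{a}g, K. Horodecki, M. Horodecki, J. Jenkinson and S. J. Szarek, \emph{Bound entangled states with extremal properties}, arXiv:1309.7992.

\bibitem{as} G. Aubrun and S. J. Szarek, Phys. Rev. A {\bf 73}, 022109 (2006), arXiv:quant-ph/0503221.

\bibitem{lancien} C. Lancien, O. G\"uhne, R. Sengupta and M. Huber, \emph{Relaxations of separability in multipartite systems: Semidefinite programs, witnesses and volumes}, arXiv:1504.01029.

\bibitem{braunstein} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden, S. Popescu and R. Schack, Phys. Rev. Lett. {\bf 83}, 1054 (1999).

\bibitem{rungta} P. Rungta, W. J. Munro, K. Nemoto, P. Deuar, G. J. Milburn and C. M. Caves, \emph{Qudit entanglement}, arXiv:quant-ph/0001075.

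\bibitem{hlw} P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. {\bf 265}, 95 (2006).

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013).

\bibitem{scharlau} R. Scharlau, Math. Z. {\bf 147}, 13 (1976).

\bibitem{gnw} D. Gross, S. Nezami and M. Walter, Commun. Math. Phys. {\bf 385}, 1325 (2021).

\bibitem{ghh} S. Ghosh, D. Hangleiter and J. Helsen, \emph{Random regular graph states are complex at almost any depth}, arXiv:2412.07058.

\bibitem{gb} L. Gurvits and H. Barnum, Phys. Rev. A {\bf 66}, 062311 (2002).

\end{thebibliography}

\end{document}
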